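\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Book Ramsey Numbers Near the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the book Ramsey number $R(B_{n-2},B_n)$ equals $4n-3$ for every sufficiently large $n$. It follows that the conjectured value $R(B_{n-1},B_n)=4n-1$, so far known only for a set of $n$ of density zero, is correct to within $2$ for all large $n$. We also establish the conjectured value exactly for two further infinite families. Our graphs come from symmetric sign matrices whose rows have pairwise nonpositive inner products.
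\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, the \emph{Ramsey number} $R(G,H)$ is the least $N$ for which each $N$-vertex graph contains $G$ or has $H$ in its complement. Exact values are rare, and the known ones are collected in \cite{Survey}. This paper concerns the \emph{book} $B_n=K_2+\overline{K_n}$, which is an edge together with $n$ common neighbors of its endpoints. When the two books have nearly the same size, counting triangles gives the following upper bounds.

\begin{theorem}[Rousseau--Sheehan \cite{RS}, Dai--Lin \cite{DL}]\label{ThmUpper}
Let $n\ge 2$.
\begin{enumerate}[(i)]
\item $R(B_n,B_n)\le 4n+2$ and $R(B_{n-1},B_n)\le 4n-1$.
\item $R(B_{n-2},B_n)\le 4n-3$ if $n\ge3$ and $n\ne 6$.
\end{enumerate}
\end{theorem}

Part (i) and the case $n\equiv2\pmod 3$ of (ii) are from \cite{RS}, and the rest is from \cite{DL}.

Matching constructions have been much harder to find. Wesley \cite{Wesley} proved that $R(B_{n-1},B_n)=4n-1$ when $n\le20$ or $2n-1$ is a prime power congruent to $1$ modulo $4$, and conjectured equality for all $n$. Lidick\'y, McKinley, Pfender, and Van Overberghe \cite{LMPV} independently treated $n\le21$. Turturean obtained more values, as well as the family in which $2n-1$ is a prime power congruent to $3$ modulo $8$; see \cite{Epoch}, where the conjecture is listed as unsolved. Dai and Lin \cite{DL} showed that $R(B_{n-2},B_n)=4n-3$ whenever there is a symmetric Hadamard matrix of order $2n-2$ with unit diagonal, which forces $2n-2$ to be a square. They asked whether equality holds for all $n\ge3$ other than $6$.

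All of these families have density zero. For other $n$ one can pass to a nearby member of a family, or to a nearby order of a symmetric Hadamard matrix (see \cite{DKKOS}), but the resulting loss is not known to be bounded.

Our main contribution is a construction that works for every large $n$. It rests on the observation that the rows of the signed adjacency matrix need not be orthogonal: nonpositive inner products suffice. This leaves enough room to join Hadamard matrices of several different orders, and hence to reach any large multiple of $4$.

Section \ref{SecResults} states the results. Section \ref{SecObtuse} translates the problem into matrices and gives two algebraic families, and Section \ref{SecBlocks} contains the general construction.

\section{Results}\label{SecResults}

Our first theorem answers the question of Dai and Lin for large $n$, and proves Wesley's conjecture up to an additive error of $2$.

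\begin{theorem}\label{ThmMain}
For all sufficiently large $n$,
$$R(B_{n-2},B_n)=4n-3.$$
Consequently, for all sufficiently large $n$,
$$4n-3\le R(B_{n-1},B_n)\le 4n-1\qquad\text{and}\qquad 4n-3\le R(B_n,B_n)\le 4n+2.$$
\end{theorem}

The second theorem removes the error for two families.

\begin{theorem}\label{ThmExact}
We have $R(B_{n-1},B_n)=4n-1$ in each of the following cases.
\begin{enumerate}[(i)]
\item There is a symmetric conference matrix of order $n$; for example, $n-1$ is a prime power congruent to $1$ modulo $4$.
\item $n=(q^2-q+2)/4$ for a prime power $q\equiv3\pmod4$.
\end{enumerate}
\end{theorem}

Every $n$ in (i) is even, while Wesley's infinite family consists of odd $n$. Taking $q\equiv11\pmod{16}$ in (ii) gives infinitely many multiples of $4$, beginning with $28$, $176$, and $452$. Neither Wesley's nor Turturean's infinite family contains a multiple of $4$. We note that \cite{Epoch} no longer records incremental results, so there may be unpublished families that overlap with ours.

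We do not prove the full conjecture. It calls for a matrix with zero diagonal, whereas the matrices behind Theorem \ref{ThmMain} have unit diagonal, and we were unable to bridge this difference. We have also not computed the threshold in Theorem \ref{ThmMain}.

\section{Obtuse Matrices}\label{SecObtuse}

Throughout, $I$, $J$, and $\one$ denote the identity matrix, the all-ones matrix, and the all-ones vector.

\begin{definition}
A symmetric matrix $M$ is \emph{obtuse} if $M_{pp'}=\pm1$ and $(M^2)_{pp'}\le0$ for all $p\ne p'$. It is \emph{admissible} if, in addition, its diagonal entries equal $1$ and $M\one=0$.
\end{definition}

\begin{lemma}\label{LemGraph}
Let $M$ be an obtuse matrix of order $N$.
\begin{enumerate}[(i)]
\item If $N=4n-4$ and $M$ is admissible, then $R(B_{n-2},B_n)\ge4n-3$.
\item If $N=4n-2$, the diagonal of $M$ is zero, and $M\one=-\one$, then $R(B_{n-1},B_n)\ge4n-1$.
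\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the graph whose edges are the pairs $p\neq p'$ with $M_{pp'}=1$, and let $\delta\in\{0,1\}$ be the common diagonal entry of $M$. In both cases the off-diagonal entries of each row sum to $-1$. Fix $p\ne p'$ and put $\sigma=M_{pp'}$. Let $\tau$ be the number of triangles on $pp'$ in whichever of $G$ and $\overline G$ has this edge. Then
\begin{align*}
4\tau&=\sum_{a\ne p,p'}(1+\sigma M_{pa})(1+\sigma M_{p'a})\\
&=N-2+2\sigma(-1-\sigma)+(M^2)_{pp'}-2\delta\sigma\ \le\ N-4-2(1+\delta)\sigma .
\end{align*}
In case (i) this gives $\tau\le n-3$ in $G$ and $\tau\le n-1$ in $\overline G$. In case (ii) it gives $\tau\le n-2$ in $G$ and $\tau\le n-1$ in $\overline G$.
\end{proof}

In this language, the construction of Dai and Lin is the admissible matrix $H\otimes\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, where $H$ is a symmetric Hadamard matrix with unit diagonal.

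We now prove Theorem \ref{ThmExact}. By Theorem \ref{ThmUpper}, it is enough to exhibit matrices as in Lemma \ref{LemGraph}(ii). The first is a bordered relative of the block Paley constructions in \cite{Wesley,DL}.

\begin{proof}[Proof of Theorem \ref{ThmExact}(i)]
Normalize the conference matrix and delete its first row and column. This leaves a symmetric matrix $Q$ of order $n-1$ with zero diagonal, entries $\pm1$ elsewhere, $Q\one=0$, and $Q^2=(n-1)I-J$. Put
$$H=\begin{pmatrix}1&1&-1&-1\\1&-1&1&-1\\-1&1&1&-1\\-1&-1&-1&-1\end{pmatrix},\qquad
A=\begin{pmatrix}0&-1&-1&-1\\-1&0&1&-1\\-1&1&0&1\\-1&-1&1&0\end{pmatrix},$$
$$P=\begin{pmatrix}1&1\\1&-1\\-1&-1\\-1&1\end{pmatrix},\qquad
W=\begin{pmatrix}0&-1\\-1&0\end{pmatrix},\qquad
M=\begin{pmatrix}Q\otimes H+I\otimes A&\one\otimes P\\ \one^T\otimes P^T&W\end{pmatrix}.$$
Then $M$ is symmetric of order $4n-2$, with zero diagonal and entries $\pm1$ elsewhere. Since $A\one+P\one=-\one$, $P^T\one=0$, and $W\one=-\one$, we have $M\one=-\one$.

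Let $\Pi$ be the permutation matrix of $(1\,3)(2\,4)$, and let $\Pi'$ be $\Pi$ with its $(1,3)$ and $(3,1)$ entries negated. Multiplying out gives
$$H^2=4I,\qquad PP^T=2I-2\Pi,\qquad AH+HA=2I+2\Pi',\qquad A^2=3I+2\Pi',$$
and the rows of $AP+PW$ are $(0,0)$, $(0,-4)$, $(0,0)$, $(-4,0)$. The upper left part of $M^2$ is therefore
$$I\otimes\bigl((4n-1)I+2\Pi'\bigr)+Q\otimes(2I+2\Pi')-J\otimes(2I+2\Pi),$$
whose off-diagonal entries are nonpositive. The upper right part is $\one\otimes(AP+PW)$, which is nonpositive, and the lower right part is $(4n-3)I$. Hence $M$ is obtuse.
\end{proof}

For the second family we remove a clique from a suitable Latin square graph.

\begin{proof}[Proof of Theorem \ref{ThmExact}(ii)]
Let $\Omega$ be the set of nonzero squares in $\F_q$, so that $-1\notin\Omega$. Take the $q$ labels $\lambda\in\{0\}\cup(\Omega\times\{\pm1\})$. For each label $\lambda$ and each $t\in\F_q$, define a word $c=c_{t,\lambda}$ with coordinates in $\Omega\cup\{\infty\}$ by
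$$c(\infty)=\lambda,\qquad c(y)=\begin{cases}t&\text{if }\lambda=0,\\ t+ay^{e}&\text{if }\lambda=(a,e)\end{cases}\qquad(y\in\Omega).$$
For distinct $y,y'\in\Omega$, the difference $c(y)-c(y')$ is $0$, $a(y-y')$, or $-a(y-y')/(yy')$. As $\lambda$ varies, it takes each value in $\F_q$ once. Thus any two coordinates show each pair of symbols exactly once, and the $q^2$ words form an orthogonal array with $(q+1)/2$ coordinates.

Call two words adjacent if they agree in some coordinate. By the standard formula for such graphs (see \cite{BVM}), the resulting graph is strongly regular with parameters $\bigl(q^2,\frac{q^2-1}2,\frac{q^2-5}4,\frac{q^2-1}4\bigr)$. Its Seidel matrix $S$, with entry $-1$ for adjacent pairs, therefore satisfies $S\one=0$ and $S^2=q^2I-J$. Write
$$S=\begin{pmatrix}M&E\\E^T&\ast\end{pmatrix},$$
where the last $q$ indices are the words with label $0$. Then $M$ has order $q^2-q=4n-2$.

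For $\lambda\ne0$, the word $c_{t,\lambda}$ is adjacent to $c_{t',0}$ exactly when $t'\in t+\Omega$. So $E\one=\one$, which gives $M\one=-\one$. Distinct translates of $\Omega$ meet in $(q-3)/4$ points, so each entry of $EE^T$ is $q$ or $-1$. The off-diagonal entries of $M^2=q^2I-J-EE^T$ are then $-(q+1)$ or $0$, and $M$ is obtuse.
\end{proof}

\section{Hadamard Blocks}\label{SecBlocks}

Theorem \ref{ThmMain} follows from Theorem \ref{ThmUpper}, Lemma \ref{LemGraph}(i), the inclusions $B_{n-2}\subset B_{n-1}\subset B_n$, and the next result.

\begin{theorem}\label{ThmMatrix}
Every sufficiently large multiple of $4$ is the order of an admissible matrix.
\end{theorem}

We use Paley's Hadamard matrices of order $m+1$, for primes $m\equiv3\pmod4$ \cite{Paley}, and two further known facts.

\begin{itemize}
\item[(H)] There is a constant $C$ such that a Hadamard matrix of order $2^tk$ exists for all positive integers $t,k$ with $2^t\ge Ck^{2/5}$. This follows from Craigen, Holzmann, and Kharaghani \cite{CHK}. Much smaller powers of $2$ are now known to suffice; see \cite[Lemma 2]{Young}.
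\item[(P)] Fix $\theta>7/12$. For all large $y$, the interval $(y-y^\theta,y]$ contains a prime in each odd residue class modulo $64$. See \cite{BHP} or \cite{TZ}.
\end{itemize}

Young \cite{Young} recently combined inputs of these kinds to construct partial Hadamard matrices of prescribed length. Our matrices have to be square and symmetric, and we assemble them differently. The starting point is the construction of Goethals and Seidel \cite{GS}, whose blocks are products of two Hadamard columns. We also allow blocks of higher rank, in the spirit of Craigen's weaving \cite{Craigen}.

Partition the index set into \emph{classes}. Equip each class $X$ with a Hadamard matrix $U_X$ whose rows are indexed by $X$ and which has $\one$ as a column.

\begin{definition}
An \emph{$\ell$-bundle} in $X$ is a set of $\ell$ nonconstant columns of $U_X$ that form a matrix $LK$, where $K$ is a Hadamard matrix of order $\ell$ and $L$ is a $\{0,\pm1\}$-matrix with exactly one nonzero entry in each row.

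Suppose that $r\ell$ is the order of a Hadamard matrix. An \emph{$(r,\ell)$-link} consists of two disjoint sets $\alpha,\beta$ of $r$ classes, with all classes in $\alpha$ of size $w_\alpha$ and all classes in $\beta$ of size $w_\beta$, together with an $\ell$-bundle in each of these classes. The link \emph{covers} the pairs of classes in $\alpha\times\beta$. It gives \emph{weight} $rw_\beta/\ell$ to the columns it uses in $\alpha$, and weight $rw_\alpha/\ell$ to those it uses in $\beta$.

A \emph{loop} at $X$ uses one nonconstant column of $U_X$ and gives it weight $|X|$.
\end{definition}

Any single nonconstant column is a $1$-bundle, and we allow $1$ and $2$ as Hadamard orders.

\begin{lemma}\label{LemLinks}
Suppose that each class has one loop, each pair of distinct classes is covered by exactly one link, and each nonconstant column is used exactly once. Let $\omega(c)$ be the weight of the column $c$, with $\omega(\one)=0$. Then there is a symmetric $\pm1$ matrix $M$ with unit diagonal and $M\one=0$ such that $M^2$ is block diagonal, with block
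$$\sum_{c}\omega(c)\,cc^T$$
on the class $X$. Here $c$ runs over the columns of $U_X$.
\end{lemma}

\begin{proof}
If $LK$ is an $\ell$-bundle in $X$, then the columns of $L$ span the same space as the bundle, and
$$L^TL=\frac{|X|}{\ell}I,\qquad LL^T=\frac1\ell\sum_{c\text{ in the bundle}}cc^T.$$
Given a link, let $L_\alpha$ and $L_\beta$ be the direct sums of the matrices $L$ on its two sides, and let $H$ be a Hadamard matrix of order $r\ell$. Place the $\pm1$ matrix $T=L_\alpha HL_\beta^T$ in the positions $\alpha\times\beta$ of $M$, and place $T^T$ in the positions $\beta\times\alpha$. For a loop at $X$ that uses $c$, place $cc^T$ in the positions $X\times X$. This defines a symmetric $\pm1$ matrix with unit diagonal.

We have written $M$ as a sum of symmetric matrices, one for each link or loop. The range of each summand lies in the span of the columns it uses, extended by zeros. These spans are orthogonal to each other and to $\one$. Hence $M\one=0$, and $M^2$ is the sum of the squares of the summands. A loop contributes $|X|cc^T$. A link contributes
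$$TT^T=\frac{w_\beta}{\ell}\,L_\alpha HH^TL_\alpha^T=rw_\beta L_\alpha L_\alpha^T$$
on $\alpha$, and similarly on $\beta$. This matrix is block diagonal, and it gives the stated weights.
\end{proof}

Since $\sum_c cc^T=|X|I$, for any real number $w$ and distinct $p,p'\in X$ we have
\begin{equation}\label{EqDeficit}
-(M^2)_{pp'}=\sum_c\phi(c)\,c_pc_{p'},\qquad\text{where }\phi(c)=w-\omega(c).
\end{equation}
The constant column contributes $w$ to this sum. We will use that surplus to absorb the variation among the other weights, with help from the following lemma.

\begin{lemma}\label{LemRandom}
Let $F$ be a Hadamard matrix of order $f\ge4$ with a column $\one$, and let $n_1,\dots,n_s$ be nonnegative integers with sum $f-1$. The other columns can be partitioned into sets $Y_t$ with $|Y_t|=n_t$ so that
$$\Bigl|\sum_{y\in Y_t}F_{iy}F_{i'y}\Bigr|\le4\sqrt{n_t\log f}\qquad\text{for all $t$ and all $i\ne i'$}.$$
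\end{lemma}

\begin{proof}
Discard the $n_t$ that are zero and choose the partition uniformly at random. For $i\ne i'$, the $f-1$ products $F_{iy}F_{i'y}$ sum to $-1$, so each sum in the statement has mean in $[-1,0]$. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, it differs from its mean by more than $3\sqrt{n_t\log f}$ with probability at most $2f^{-9/2}$. There are fewer than $f^3/2$ sums to consider.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMatrix}}

Let $N$ be a large multiple of $4$ and put $x=\sqrt N$. All implied constants below are absolute. We may assume that
\begin{center}
(a) $16\nmid N$, \qquad or \qquad (b) $N$ is divisible by a power of $2$ that is at least $x$.
\end{center}
Indeed, if (b) fails, then $N=4^aN'$ with $N'>x$ and $N'\equiv4$, $8$, or $12\pmod{16}$. If $M$ is admissible, then so is $(2I_4-J_4)\otimes M$, so it is enough to treat $N'$.

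We will use about $x$ classes, each of size about $x$. A few \emph{small} classes fix the residue of $N$ modulo a power of $2$. The others are \emph{large}, and they have more columns than there are classes. Links with $r<\ell$ take up the excess.

\medskip\noindent\textbf{Step 1: the class sizes.}
Let $D$ be the largest power of $2$ not exceeding $x^{0.498}$. We choose $m$ and $j$ such that $m+1$ is a Hadamard order and
$$x^{0.585}\le x-m\le2x^{0.585},\qquad 1\le j<2D,$$
$$j\equiv1\pmod 8,\qquad j(m+1)\equiv N\pmod{2D}.$$
In case (a), use (P) to choose a prime $m\equiv N-1\pmod{64}$. If $2^b\in\{4,8\}$ is the exact power of $2$ dividing $N$, then $N/2^b$ and $(m+1)/2^b$ are odd and congruent modulo $8$, so a suitable $j$ exists. In case (b), take $j=1$ and let $m+1$ be a multiple of $2D$, which is a Hadamard order by (H).

Both $m-j$ and $T=(N-j(m+1))/D$ are even. Let $\kappa$ be an integer nearest to $T/(m-j)$, and set
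$$w_e=(\kappa+e)D\qquad(e=-1,0,1).$$
The number $T-(m-j)\kappa$ is even and has absolute value at most $(m-j)/2$. So there are even integers $b_{-1},b_0,b_1\ge x/10$ with sum $m-j$ and $b_1-b_{-1}=T-(m-j)\kappa$. Then
$$N=j(m+1)+b_{-1}w_{-1}+b_0w_0+b_1w_1.$$
Take $j$ small classes of size $m+1$ and $b_e$ large classes of size $w_e$, for a total of $m$ classes. We have
$$w_e-m-1=\frac{N-m(m+1)}{m-j}+O(D)=(2+o(1))(x-m),$$
and hence
\begin{equation}\label{EqGap}
x^{0.585}\le w_e-m-1\le5x^{0.585}.
\end{equation}

\medskip\noindent\textbf{Step 2: the links.}
Let $g_0$ be the largest integer with $2^{6g_0+2}\le x^{0.295}$, and consider the two \emph{types}
$$(v,u)=(4,\,2^{6g_0+2})\qquad\text{and}\qquad(v,u)=(8,\,2^{6g_0+3}).$$
In each type, $u\asymp x^{0.295}$ and $v-1$ divides $u-1$. The two values of $u-1$ are coprime, so every integer at least their product, which is $O(x^{0.59})$, is a nonnegative integer combination of them. Since $b_e/2\ge x/20$ and $ux^{0.585}=O(x^{0.88})$, we can write $b_e/2$ as such a combination with both coefficients greater than $5x^{0.585}$. Accordingly, split the classes of size $w_e$ into two \emph{batches}, one of each type, where a batch of type $(v,u)$ has $2(u-1)G$ classes for some $G>5x^{0.585}$.

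Fix a batch, with class size $w$ and type $(v,u)$, and put
$$f=\frac wu,\qquad d=w-m-\frac uv-\frac v2+1.$$
By \eqref{EqGap}, $0<d\le5x^{0.585}$. Thus $d<G$, and also $d<f-1$ because $f\asymp x^{0.705}$. Label the classes of the batch by
$$(\pm,g,t,h)\in\{+,-\}\times\Z_G\times\Z_{(u-1)/(v-1)}\times\Z_{v-1}.$$
For all $g,t,h$, create the following links, where a star denotes a free coordinate:
\begin{itemize}
\item[(L1)] a $(1,2)$-link from $(+,g,t,h)$ to $(-,g,t,h+\delta)$, for $1\le\delta\le v/2-1$;
\item[(L2)] a $(v-1,v)$-link from $(+,g,t,*)$ to $(-,g,t+\delta,*)$, for $1\le\delta\le u/v-1$;
\item[(L3)] a $(u-1,u)$-link from $(+,g,*,*)$ to $(-,g+\delta,*,*)$, for $1\le\delta\le d$.
\end{itemize}
In each line $\delta$ is less than the relevant modulus, so no pair of classes is covered twice. The required Hadamard orders are $2$, $12$, $56$, and $u(u-1)$, and the last of these exists by (H). The bundles will be specified in the next two steps.

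Do this in every batch. Then cover each remaining pair of distinct classes by a $(1,1)$-link, and give every class a loop. Say that $X'$ is a \emph{partner} of $X$ if $X'=X$ or the two are joined by a $(1,1)$-link. Each partner $X'$ needs one column of $U_X$, and that column has weight $|X'|$. A small class has $m$ partners. By the choice of $d$, the number of partners of a class in the batch above is
\begin{equation}\label{EqPartners}
m-\Bigl(\frac v2-1\Bigr)-(v-1)\Bigl(\frac uv-1\Bigr)-d(u-1)=1+u(f-1-d).
\end{equation}

The columns can now be assigned in each class separately. By Lemma \ref{LemLinks}, it remains to do this so that every nonconstant column is used once and the sum in \eqref{EqDeficit} is nonnegative.

\medskip\noindent\textbf{Step 3: small classes.}
Let $X$ be small, and let $U_X$ be a Hadamard matrix of order $m+1$ with a column $\one$. Use Lemma \ref{LemRandom} to divide its $m$ nonconstant columns into sets of sizes $j,b_{-1},b_0,b_1$, and give these to the partners of the corresponding four sizes. Taking $w=w_0$ in \eqref{EqDeficit} and using \eqref{EqGap}, we get
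\begin{align*}
-(M^2)_{pp'}&=w_0+O\bigl(x^{0.585}\sqrt{j\log x}+D\sqrt{m\log x}\bigr)\\
&=w_0+O\bigl(x^{0.998}\sqrt{\log x}\bigr)>0.
\end{align*}

\medskip\noindent\textbf{Step 4: large classes.}
Let $X$ lie in the batch of Step 2. We have $f=(D/u)(w/D)$, where $D/u\asymp x^{0.203}$ is a power of $2$ and $w/D\asymp x^{0.502}$ is an integer. Since $0.203>\frac25\cdot0.502$, fact (H) supplies a Hadamard matrix $F$ of order $f$. Index its columns by $y\in\{0,\dots,f-1\}$ and normalize column $0$ to be $\one$. Let $V$ be the $\F_2$-space of order $u$ with its standard dot product, and define
$$(U_X)_{(s,i),(\xi,y)}=(-1)^{\xi\cdot s}F_{iy}\qquad(s,\xi\in V).$$
We call the set of columns $V\times\{y\}$ a \emph{layer}.

If $V'\le V$ is a subspace, then any coset $(\xi+V')\times\{y\}$ that avoids the constant column $(0,0)$ is a $|V'|$-bundle. To see this, let $K$ be the character table of $V'$. In row $(s,i)$ of $L$, put $(-1)^{\xi\cdot s}F_{iy}$ in the position of the character $\eta\mapsto(-1)^{\eta\cdot s}$ of $V'$.

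Fix subspaces $V_1=\{0,\xi_1\}<V_2<V$ with $|V_2|=v$. Assign layer $0$ as follows. The column $(\xi_1,0)$ goes to one small partner. The $v/2-1$ nontrivial cosets of $V_1$ in $V_2$ go to the links (L1) at $X$. The $u/v-1$ nontrivial cosets of $V_2$ in $V$ go to the links (L2) at $X$.

By \eqref{EqPartners}, there are $u(f-1-d)$ partners left. List them in order of size, cut the list into \emph{groups} of $u$ consecutive partners, and cut each group into \emph{runs} of $v$ consecutive partners. Call a group or run \emph{mixed} if its classes are not all the same size. At most three groups are mixed. The list begins with $j-1$ small classes and $v\mid j-1$, so at most two runs are mixed, and these contain only large classes.

Give one nonzero layer to each of the $d$ links (L3) at $X$, and one to each group. Within the layer of a group, give each run a coset of $V_2$. This uses every nonconstant column exactly once. To decide which layer goes where, apply Lemma \ref{LemRandom} to $F$ with six parts: one for the links (L3), one for the unmixed groups of each of the four sizes, and one for the mixed groups.

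We apply \eqref{EqDeficit} with $w=|X|$. On layer $0$ the weights give
$$\phi(\xi,0)=\frac w2[\xi\in V_1]+\Bigl(\frac w2-\frac wv\Bigr)[\xi\in V_2]+\frac wv-(m+1)[\xi=\xi_1],$$
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. On the layers of the links (L3), $\phi$ is the constant $w/u$. On the remaining columns, $|\phi|=O(x^{0.585})$ by \eqref{EqGap}, and $|\phi|\le2D$ if the partner is large.

Take distinct rows $p=(s,i)$ and $p'=(s',i')$, and put $z=s+s'$. Then
$$-(M^2)_{pp'}=\Sigma_0+\Sigma_1,\qquad \Sigma_1=\sum_{y\ne0}F_{iy}F_{i'y}\sum_{\xi\in V}\phi(\xi,y)(-1)^{\xi\cdot z},$$
where the contribution of layer $0$ is
$$\Sigma_0=\Bigl(w[z\perp V_1]-(m+1)(-1)^{\xi_1\cdot z}\Bigr)+w\Bigl(\frac v2-1\Bigr)[z\perp V_2]+\frac{wu}{v}[z=0].$$
The first term of $\Sigma_0$ equals $w-m-1$ or $m+1$, so it is at least $x^{0.585}$. The other two terms are nonnegative. We distinguish three cases.

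\smallskip
\emph{Case 1: $z\not\perp V_2$.} A coset of $V_2$ on which $\phi$ is constant contributes nothing to $\Sigma_1$. Only the mixed runs remain, so
$$|\Sigma_1|\le2\cdot v\cdot2D\le32x^{0.498}<\Sigma_0.$$

\smallskip
\emph{Case 2: $z\perp V_2$ and $z\ne0$.} Here $\Sigma_0\ge w$. A layer on which $\phi$ is constant contributes nothing to $\Sigma_1$. Only the mixed groups remain, so
$$|\Sigma_1|=O(ux^{0.585})=O(x^{0.88})<\Sigma_0.$$

\smallskip
\emph{Case 3: $z=0$.} Here $i\ne i'$ and $\Sigma_0\ge wu/v\asymp x^{1.295}$. By Lemma \ref{LemRandom}, the layers of the links (L3) contribute
$$O\bigl(w\sqrt{d\log x}\bigr)=O\bigl(x^{1.2925}\sqrt{\log x}\bigr)$$
to $\Sigma_1$, and the unmixed groups contribute
$$O\bigl(ux^{0.585}\sqrt{f\log x}\bigr)=O\bigl(x^{1.2325}\sqrt{\log x}\bigr).$$
The mixed groups contribute $O(x^{0.88})$. Again $|\Sigma_1|<\Sigma_0$.

\smallskip
Thus $(M^2)_{pp'}<0$ for distinct $p,p'$ in the same class, while $(M^2)_{pp'}=0$ for $p,p'$ in different classes. So $M$ is admissible. This proves Theorem \ref{ThmMatrix}, and with it Theorem \ref{ThmMain}. \qed

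\end{document}
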